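\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ml}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Critical dimension for Blackstock's model]{The critical dimension for the nonlinear Blackstock's model of thermoviscous flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small solutions of the nonlinear Blackstock's model in $\R^n$ introduced by Chen, Ikehata and Palmieri, who proved global existence with the linear decay rates for $n\geqslant5$ and stated it for $n=3,4$. We show that the linear estimates persist for all small data if and only if $n\geqslant3$. For $n\geqslant 3$ we lower the regularity threshold by two derivatives and find the leading term of the solution. In the critical dimension $n=2$ we classify small, smooth and localized data. Positive mass gives a global solution with a universal, logarithmically damped profile. Negative mass drives the solution out of the small regime at an exponentially large time, whose exponent we compute. For $n=1,2$ we prove norm inflation for data with negative mass.
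\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background of Blackstock's model}
Blackstock \cite{B} reduced the Navier--Stokes--Fourier system for an irrotational perfect gas to one equation for the acoustic velocity potential $\psi$. Chen, Ikehata and Palmieri \cite{CIP} substituted $\Delta\psi$ for $\psi_{tt}$ in its quadratic terms and arrived at
\begin{equation}\label{eq}
\ml L\psi=F(\psi,\psi),\qquad(\psi,\psi_t,\psi_{tt})(0,x)=(\psi_0,\psi_1,\psi_2)(x),\qquad x\in\R^n,\ t>0,
\end{equation}
where
\begin{align*}
\ml L&=(\partial_t-\kappa\Delta)(\partial_t^2-\Delta-\delta\Delta\partial_t)+\beta\Delta^2\partial_t
=\partial_t^3-a_1\Delta\partial_t^2-\Delta\partial_t+a_2\Delta^2\partial_t+\kappa\Delta^2,\\
F(u,v)&=2\nabla u_t\cdot\nabla v_t+2\nabla u\cdot\nabla\Delta v+(\gamma-1)(\Delta u\,\Delta v+u_t\Delta v_t).
\end{align*}
The viscosity $b\nu>0$, the thermal diffusivity $\kappa>0$ and the ratio of specific heats $\gamma\in(1,5/3]$ are fixed, and
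\[
\delta=b\nu+(\gamma-1)\kappa,\quad \beta=\kappa(\gamma-1)(b\nu-\kappa),\quad a_1=b\nu+\gamma\kappa,\quad a_2=\gamma b\nu\kappa .
\]
We have removed the factor $c_0^{-2}$ in front of $F$ by taking $c_0^{-2}\psi$ as the unknown. Becker's assumption $\beta=0$ is not imposed. Smallness of $\kappa$, which is assumed in \cite{CIP,CT}, is needed here only where we quote \cite{CT}.

\subsection{Earlier results}
Related models in bounded domains are studied in \cite{BK,BM,KT}. In the whole space, \cite[Theorem 5.1]{CIP} gives global solutions of \eqref{eq} with the linear decay rates for $n\geqslant5$ and small data in
\[
\ml A_s=\ml H^s\cap(L^1)^3,\qquad \ml H^s=H^{s+4}\times H^{s+2}\times H^s,\qquad s\geqslant n/2-2 .
\]
The cases $n=3,4$ are stated in \cite[Remark 5.2]{CIP}. For the linear equation, optimal $L^2$ estimates were found in \cite{CIP} for $n\geqslant3$, and by Chen and Takeda \cite{CT} for all $n\geqslant1$. We know of no result on the large-time behavior of \eqref{eq} for $n\leqslant2$, where the contribution of the nonlinearity is no longer integrable in time.

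\subsection{Main purposes of the paper}
Our aim is to find the exact range of dimensions in which the small data theory of \cite{CIP} holds, and to describe what replaces it at the endpoint. Put $\mu=3-\gamma>0$ and $P_h=\int h\dd x$. The decisive quantities are the \emph{mass} and the \emph{thermal mode},
\[
M(t)=P_{\psi_2}+\int_0^t\!\!\int_{\R^n}F(\psi,\psi)\dd x\dd\sigma,\qquad w=\psi_{tt}-\Delta\psi-\delta\Delta\psi_t .
\]
Formally $M=\int\psi_{tt}\dd x$. We prove the following.
\begin{itemize}
\item For $n\geqslant3$, small data in $\ml A_s$ give global solutions whenever $s\geqslant0$ and $s>n/2-4$. Their leading term is the linear one with mass $M(\infty)$ (Theorem \ref{T1}).
\item For $n=2$, small localized data obey a trichotomy (Theorem \ref{T2}). If the initial mass is positive and not too small relative to the data, the solution is global and $M(t)\sim8\pi\kappa/(\mu\log t)$, whatever the data. For data $\eps(\phi_0,\phi_1,\phi_2)$ with $P_{\phi_2}<0$, it leaves the small regime at a time $T_*$ with $\eps\log T_*\to8\pi\kappa/(\mu|P_{\phi_2}|)$.
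\item For $n=1,2$ and negative mass, the norm which encodes the linear estimates becomes much larger than the data (Theorem \ref{T3}). So these estimates hold for all small data exactly when $n\geqslant3$.
\end{itemize}
We do not prove blow-up in finite time; see Section \ref{S6}.

The key is an exact identity (Lemma \ref{NF}) which turns \eqref{eq} into
\[
\partial_t(w-Q)-\kappa\Delta w+2\dv(w\nabla\psi)=-\mu w^2+\text{faster decaying terms},
\]
with $Q$ quadratic. The term $-\mu w^2$ is critical in the sense of Fujita \cite{F} when $n=2$. For scalar equations, logarithmic corrections caused by a critical absorption go back to Gmira and V\'eron \cite{GV}; see also \cite{BKL,HKN}. We follow the idea, used in \cite{BKL,HKN}, of splitting off a Gaussian whose mass solves an ordinary differential equation. The difficulty here is that $w$ is coupled to acoustic waves which are as large as $w$ in $L^2$ and travel far from it. We also borrow the normal form idea of Shatah \cite{S}, the use of $\dot B^{-n/2}_{2,\infty}$ for decay estimates from Sohinger and Strain \cite{SS}, and the test function method in the critical case from Zhang \cite{Z}.

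\medskip
\noindent\textbf{Notation:} We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_q$ for the $L^q$ norm, $\hat h=\int\ee^{-ix\cdot\xi}h\dd x$, and
\[
r=|\xi|,\qquad\tau=1+t,\qquad\ell=\ell(t)=\log(\ee+t).
\]
The linear rates of \cite{CIP,CT} are
\[
\ml D_n=\begin{cases}\tau^{1/2},&n=1,\\ \ell^{1/2},&n=2,\\ \tau^{1/2-n/4},&n\geqslant3,\end{cases}\qquad
\widetilde{\ml D}_n=\begin{cases}\tau^{2-n/2},&n\leqslant3,\\ \ell^{1/2},&n=4,\\ \tau^{1-n/4},&n\geqslant5.\end{cases}
\]
Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ depend only on the coefficients, $n$ and $s$.

\section{Decay properties and local solutions}
Let $s\geqslant0$ and $s>n/2-4$. Fix $0<\theta_0\leqslant\theta<1$ with $s+2+2\theta-\theta_0>n/2$, taking $\theta=\theta_0=1/2$ if $n\leqslant2$. Set $S_th(x)=\tau^{n/2}h(\sqrt\tau x)$ and
\[
\|h\|_{k,t}=\|S_th\|_{H^k},\qquad\|h\|_B=\sup_{0<\rho\leqslant1}\rho^{-n/2}\|\hat h\|_{L^2(r\leqslant\rho)} .
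\]
We also write $\|\hat h\|_B$ for $\|h\|_B$. Then $\||D|^jh\|\lesssim\tau^{-n/4-j/2}\|h\|_{k,t}$ for $0\leqslant j\leqslant k$. Moreover $\|S_th\|_B\leqslant\|h\|_B\lesssim\|h\|_1$, and $\|\nabla h\|_B\lesssim\|h\|$ if $n=2$. To a function $v(t,x)$ we attach $p=(v_t,\nabla v)$, $U=(\nabla^2v,\nabla v_t,v_{tt})$ and
\begin{align*}
N(t)=N_s[v](t)={}&\|U\|_B+\|\nabla^2v\|_{s+2,t}+\|\nabla v_t\|_{s+1,t}+\|v_{tt}\|_{s,t}\\
&+(t/\tau)^{\theta/2}\|\nabla v_t\|_{s+1+\theta,t}.
\end{align*}
If $\eps$ bounds the $\ml A_s$ norm of the data of $v$, we put $R(t)=\eps+\sup_{[0,t]}N$.

\subsection{Estimates for the linear problem}
If $\ml Lv=f$, then $V=(r^2\hat v,r\hat v_t,\hat v_{tt})^{\mathrm T}$ satisfies $|V|=|\widehat U|$ and
\begin{equation}\label{sys}
V_t=AV+\hat fe_3,\qquad A=\begin{pmatrix}0&r&0\\0&0&r\\-\kappa r^2&-r-a_2r^3&-a_1r^2\end{pmatrix}.
\end{equation}
For $r\geqslant1$ we use $Z=(r^4\hat v,r^2\hat v_t,\hat v_{tt})^{\mathrm T}$ instead.

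\begin{lemma}\label{PW}
For $r\leqslant1$ and $0\leqslant\sigma\leqslant t$,
\begin{equation}\label{low}
|\ee^{tA}|\lesssim\ee^{-cr^2t},\qquad|\ee^{(t-\sigma)A}-\ee^{tA}|\lesssim r\sigma\ee^{-cr^2(t-\sigma)} .
\end{equation}
For $r\geqslant1$ and $f=0$,
\begin{equation}\label{high}
|Z(t)|+t^{\theta/2}r^\theta|Z_2(t)|\lesssim\ee^{-ct}|Z(0)| .
\end{equation}
\end{lemma}
\begin{proof}
The characteristic polynomial is $\lambda^3+a_1r^2\lambda^2+(r^2+a_2r^4)\lambda+\kappa r^4$. Since $a_1>\kappa$, its roots have negative real parts for $r>0$ by the Routh--Hurwitz criterion. This settles $r$ in compact subsets of $(0,\infty)$.

As $r\to0$, $A/r$ tends to a matrix $A_0$ with simple eigenvalues $0,\pm i$, so $A$ is uniformly diagonalizable. Its eigenvalues are $-\kappa r^2+O(r^3)$ and $\pm ir-\delta r^2/2+O(r^3)$. This gives the first bound in \eqref{low}, and the second follows from $|A|\lesssim r$.

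As $r\to\infty$, the matrix of the system for $Z$, divided by $r^2$, tends to a matrix with eigenvalues $0,-b\nu,-\gamma\kappa$. So the propagator equals $\ee^{\lambda_*t}\Pi+O(\ee^{-cr^2t})$, where $\lambda_*\to-\kappa/a_2$ and $\Pi$ is a uniformly bounded projection onto the span of $(1,\lambda_*r^{-2},\lambda_*^2r^{-4})$. Hence $|Z(t)|\lesssim\ee^{-ct}|Z(0)|$ and $|Z_2(t)|\lesssim(r^{-2}\ee^{-ct}+\ee^{-cr^2t})|Z(0)|$, which gives \eqref{high}.
\end{proof}

\begin{lemma}\label{LIN}
Let $\ml Lv=f$ with data of norm at most $\eps$ in $\ml A_s$, and let $g(\sigma)=\sigma^\theta(1+\sigma)^{1-\theta}\|f(\sigma)\|_{s+\theta_0,\sigma}$. Then
\begin{align}
\|U(t)\|_B&\lesssim\eps+\int_0^t\|f(\sigma)\|_B\dd\sigma,\label{L1}\\
N(t)&\lesssim\|U(t)\|_B+\|U(t/2)\|_B+\sup_{[t/2,t]}g+\ee^{-ct}\Big(\eps+\sup_{[0,t]}g\Big).\label{L2}
\end{align}
In particular $\sup N\lesssim\eps$ if $f=0$, in every dimension.
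\end{lemma}
\begin{proof}
Estimate \eqref{L1} follows from \eqref{low}. The part $r\leqslant1$ of the Sobolev norms in $N$ is bounded by $\tau^{n/4}\|(1+\tau r^2)^{1+s/2}V\|_{L^2(r\leqslant1)}$. We apply Duhamel's formula from time $t/2$. By dyadic decomposition the free term contributes $C\|U(t/2)\|_B$. Since
\[
(1+\tau r^2)^{1-\theta_0/2}\ee^{-cr^2(t-\sigma)}\lesssim\big(\tau/(1+t-\sigma)\big)^{1-\theta_0/2},
\]
the source contributes at most a constant times
\[
\int_{t/2}^t\Big(\frac{\tau}{1+t-\sigma}\Big)^{1-\theta_0/2}\sigma^{-\theta}(1+\sigma)^{\theta-1}g(\sigma)\dd\sigma\lesssim\sup_{[t/2,t]}g .
\]
The part $r\geqslant1$ is bounded by $\tau^{d}(\|r^sZ\|+(t/\tau)^{\theta/2}\|r^{s+\theta}Z_2\|)$, with $d=1+s/2+n/4$ and norms over $r\geqslant1$. By \eqref{high} this is at most a constant times
\[
\ee^{-ct}\eps+\int_0^t\Big(\frac{\tau}{1+\sigma}\Big)^{d}\ee^{-c(t-\sigma)}\Big(1+\frac{(t/\tau)^{\theta/2}}{(t-\sigma)^{\theta/2}}\Big)\Big(\frac{1+\sigma}{\sigma}\Big)^{\theta}g(\sigma)\dd\sigma .
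\]
Splitting the integral at $t/2$ gives \eqref{L2}.
\end{proof}

The terms of lower order are controlled by $N$ as well.

\begin{lemma}\label{LOW}
We have $\|p(t)\|\lesssim\ml D_nR(t)$ and $\|v(t)\|\lesssim\widetilde{\ml D}_nR(t)$. If $R$ is bounded and $\|U(t)\|_B\to0$, then $\|v(t)\|=o(\widetilde{\ml D}_n)$. Moreover,
\[
\|p\|_\infty\lesssim\ell R\quad(n=1),\qquad\|p\|_\infty\lesssim\tau^{-1/2}N,\quad\|p\|_4\lesssim\tau^{-1/4}N\quad(n=2).
\]
\end{lemma}
\begin{proof}
The entries of $p_t$ and $v_{tt}$ are entries of $U$. So for $\rho\leqslant1$,
\begin{equation}\label{tiny}
\begin{split}
\|\hat p\|_{L^2(r\leqslant\rho)}&\lesssim\rho^{n/2}\Big(\eps+\int_0^t\|U\|_B\dd\sigma\Big),\\
\|\hat v\|_{L^2(r\leqslant\rho)}&\lesssim\rho^{n/2}\Big(\eps\tau+\int_0^t(t-\sigma)\|U\|_B\dd\sigma\Big).
\end{split}
\end{equation}
On a shell $\rho/2\leqslant r\leqslant\rho\leqslant1$, the $L^2$ norms of $\hat p$ and $\rho\hat v$ are $\lesssim\rho^{n/2-1}\|U\|_B$. On $r\geqslant\rho$ they are $\lesssim\rho^{-1}\tau^{-n/4}N$. We use these three bounds on $r\leqslant1/\tau$, on $1/\tau\leqslant r\leqslant\tau^{-1/2}$ and on $r\geqslant\tau^{-1/2}$, respectively, and obtain the $L^2$ estimates. For the $o(\cdot)$ statement, replace $\tau^{-1/2}$ by $\Lambda\tau^{-1/2}$, let $t\to\infty$, and then let $\Lambda\to\infty$.

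The last estimates follow from the Hausdorff--Young and H\"older inequalities on the same regions, using $\|\nabla p\|_{1,t}\lesssim N$ on $r\geqslant\tau^{-1/2}$. For $n=2$ the shell bounds are summable down to $r=0$, so \eqref{tiny} is not needed.
\end{proof}

\subsection{Estimates of nonlinear terms}
\begin{lemma}\label{BIL}
For $n\geqslant2$,
\[
\|F(u,v)\|_B+\|F(u,v)\|_{s+\theta_0,t}\lesssim\tau^{-n/2}(\tau/t)^\theta N_s[u]N_s[v].
\]
For $n\geqslant3$ the norm $\|\cdot\|_B$ may be replaced by $\|\cdot\|_1$.
\end{lemma}
\begin{proof}
Let $p,\tilde p$ belong to $u,v$, and put $q=\tau^{-1/2}S_tp$, $\tilde q=\tau^{-1/2}S_t\tilde p$. Then $\tau^{n/2}S_tF(u,v)$ is a sum of products $\nabla q\,\nabla\tilde q$ and $q\nabla^2\tilde q$. We have
\[
\|\nabla q\|_B+\|\nabla q\|_{H^{s+1+\theta}}\lesssim(\tau/t)^{\theta/2}N_s[u],
\]
and likewise for $\tilde q$. Split $q=q^\flat+q^\sharp$ at frequency $1$. Dyadic summation gives $\|\widehat{q^\flat}\|_1\lesssim\|\nabla q\|_B$ for $n\geqslant2$, so $q^\flat$ is a multiplier on every $H^k$. Also $q^\sharp\in H^{s+2+\theta}$. Proposition \ref{PROD} and the choice of $\theta,\theta_0$ bound all the products in $H^{s+\theta_0}$.

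For $n\geqslant3$, dyadic summation also gives $\|q^\flat\|\lesssim\|\nabla q\|_B$, and the $L^1$ bound follows from the Cauchy--Schwarz inequality. For $n=2$ we write $p\nabla^2\tilde p=\nabla(p\nabla\tilde p)-\nabla p\nabla\tilde p$. Then $\|F\|_B\lesssim(\|\nabla p\|+\|p\|_\infty)\|\nabla\tilde p\|$, and Lemma \ref{LOW} applies.
\end{proof}

\begin{prop}\label{LWP}
Let $n\geqslant1$. For data in $\ml A_s$, problem \eqref{eq} has a unique maximal solution with
\[
(\psi,\psi_t,\psi_{tt})\in\ml C([0,T_{\max}),\ml H^s),\qquad t^{\theta/2}\psi_t\in L^\infty_{\mathrm{loc}}([0,T_{\max}),H^{s+2+\theta}).
\]
The function $N=N_s[\psi]$ is continuous and $|M|\lesssim N$. If $T_{\max}<\infty$, then $N$ is unbounded.
\end{prop}
\begin{proof}
For $T\leqslant1$ use the norm $\|v\|_X=\sup_{[0,T]}(\|(v,v_t,v_{tt})\|_{\ml H^s}+t^{\theta/2}\|v_t\|_{H^{s+2+\theta}})$. Proposition \ref{PROD} gives $\|F(u,v)\|_{H^s}\lesssim t^{-\theta}\|u\|_X\|v\|_X$. By \eqref{high}, the Duhamel term has norm $\lesssim T^{1-\theta}\|u\|_X\|v\|_X$. The contraction principle gives a unique solution on an interval depending only on the $\ml H^s$ norm of the data. This yields the continuation criterion, in view of Lemma \ref{LOW}.

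Since $F$ is locally bounded in time with values in $L^1$, the function $V$ is continuous in $\xi$, and Lipschitz in $t$ uniformly for $r\leqslant1$. Also $V(t,0)=M(t)e_3$. Thus $\|U\|_B$ is continuous and $|M|\lesssim\|U\|_B$. The other terms of $N$ are continuous by Lemma \ref{PW} and dominated convergence.
\end{proof}

From now on $N,R,p,U,V$ refer to this solution, and $F=F(\psi,\psi)$. For $n\geqslant2$, Lemmas \ref{LIN} and \ref{BIL} give
\begin{equation}\label{basic}
R(t)\lesssim\eps+R(t)^2+\int_0^t\sigma^{-\theta}(1+\sigma)^{\theta-n/2}R(\sigma)^2\dd\sigma .
\end{equation}
In particular, by continuity, there is $c_1>0$ such that for small $\eps$
\begin{equation}\label{almost}
n=2:\qquad T_{\max}>T_1:=\ee^{c_1/\eps}\quad\text{and}\quad R(T_1)\lesssim\eps .
\end{equation}

\section{Global well-posedness in dimensions $n\geqslant3$}
Let $\hat J(t,\xi)=r^{-2}(\ee^{-\kappa r^2t}-\cos(rt)\ee^{-\delta r^2t/2})$. We quote \cite[Theorem 2.1]{CT}. If $\kappa\ll\delta$ and $\ml Lv=0$ with data $v_j\in H^{-2j}\cap L^1$, then $\|v(t)-P_{v_2}J(t)\|=o(\widetilde{\ml D}_n)$. If moreover $P_{v_2}\neq0$, then $\|v(t)\|\asymp\widetilde{\ml D}_n$ for large $t$.

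\begin{theorem}\label{T1}
Let $n\geqslant3$, $s\geqslant0$ and $s>n/2-4$. If $\eps=\|(\psi_0,\psi_1,\psi_2)\|_{\ml A_s}$ is small enough, then $T_{\max}=\infty$ and $\sup_tN(t)\lesssim\eps$. In particular, $\|\psi\|\lesssim\eps\widetilde{\ml D}_n$, $\|\psi_t\|\lesssim\eps\ml D_n$, $\|\psi_{tt}\|\lesssim\eps\tau^{-n/4}$ and
\[
\|\partial_t^j\psi\|_{\dot H^{s+4-2j}}\lesssim\eps\tau^{-\frac{s+2-j}{2}-\frac n4},\qquad j=0,1,2 .
\]
The limit $M_\infty=\lim_{t\to\infty} M(t)=P_{\psi_2}+O(\eps^2)$ exists. If $\kappa\ll\delta$, then $\|\psi(t)-M_\infty J(t)\|=o(\widetilde{\ml D}_n)$, and $\|\psi(t)\|\asymp\widetilde{\ml D}_n$ for large $t$ when $M_\infty\neq0$.
\end{theorem}
\begin{remark}
This contains \cite[Theorem 5.1]{CIP}. Indeed, if $s>0$ and $s\geqslant n/2-2$, every solution in $\ml C([0,T],\ml H^s)$ lies in the uniqueness class of Proposition \ref{LWP} for the exponents $(s-\theta,\theta)$ with small $\theta$. For $3\leqslant n\leqslant7$ one may now take $s=0$.
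\end{remark}
\begin{proof}
By \eqref{basic}, $R\lesssim\eps+R^2$. So $R\lesssim\eps$ by continuity, the solution is global, and the estimates follow from Lemma \ref{LOW}. Lemma \ref{BIL} gives $\int_0^\infty\|F\|_1\dd t\lesssim\eps^2$, so $M_\infty$ exists.

Let $h$ be a Gaussian with $P_h=1$, and let $\ml Lv=0$ with data $(0,0,M_\infty h)$. The vector \eqref{sys} associated with $\psi-v$ equals
\begin{multline*}
\ee^{tA}\big(V(0)-P_{\psi_2}e_3-M_\infty(\hat h-1)e_3\big)-\ee^{tA}e_3\int_t^\infty\hat F(\sigma,0)\dd\sigma\\
+\int_0^t\big(\hat F(\sigma,\xi)\ee^{(t-\sigma)A}-\hat F(\sigma,0)\ee^{tA}\big)e_3\dd\sigma .
\end{multline*}
By \eqref{low}, continuity at $\xi=0$ and dominated convergence, it tends to zero uniformly for $r\leqslant1$. Lemma \ref{LOW} gives $\|\psi-v\|=o(\widetilde{\ml D}_n)$. It remains to apply the quoted theorem to $v$.
\end{proof}

\section{Large-time behavior in the critical dimension}
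Put $c_*=\mu/(8\pi\kappa)$ and $\Gamma(t,x)=(4\pi\kappa\tau)^{-1}\ee^{-|x|^2/(4\kappa\tau)}$.

\begin{theorem}\label{T2}
Let $n=2$ and $s\geqslant4$. There are $\eta,\eps_0,C_0>0$ such that, if
\begin{equation}\label{data}
\|(\psi_0,\psi_1,\psi_2)\|_{\ml A_s}+\sum_{k=1,2}\|x_k(\psi_0,\psi_1,\psi_2)\|_{\ml A_s}\leqslant\eps\leqslant\eps_0,
\end{equation}
then exactly one of the following holds.
\begin{enumerate}
\item[(I)] The solution is global and $\sup N\lesssim\eps$. As $t\to\infty$ we have $N(t)=O(1/\log t)$ and
\begin{gather*}
M(t)=\frac1{c_*\log t}+O\Big(\frac{\log\log t}{(\log t)^2}\Big),\qquad\|w-M\Gamma\|=O\Big(\frac{t^{-1/2}}{(\log t)^{2}}\Big),\\
\Big\|\psi(t)-\frac{1}{c_*\log t}\,\ml F^{-1}\Big(\frac{1-\cos(|\xi|t)}{|\xi|^2}\Big)\Big\|=O\Big(\frac t{(\log t)^{3/2}}\Big).
\end{gather*}
In particular, $\displaystyle\|\psi(t)\|\sim\frac{4\kappa\sqrt{2\pi\log2}}{3-\gamma}\,\frac t{\log t}$.
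\item[(II)] The solution is global, $\sup N\lesssim\eps$, and $|M(t)|\lesssim\eps^2\tau^{-1/6}$.
\item[(III)] There is a first time $T_*<T_{\max}$ with $M(T_*)=-\eta$, and
\[
(1+T_*)^{1/2}\|(\psi_{tt}-\Delta\psi)(T_*)\|\gtrsim\eta .
\]
\end{enumerate}
Case \textup{(I)} occurs if $P_{\psi_2}>C_0\eps^2$, and case \textup{(III)} occurs if $P_{\psi_2}<-C_0\eps^2$. If the data in \eqref{data} are $\eps(\phi_0,\phi_1,\phi_2)$ with fixed $\phi_j$ and $P_{\phi_2}<0$, then
\begin{equation}\label{exit}
\log T_*=\frac{8\pi\kappa}{(3-\gamma)|P_{\phi_2}|\,\eps}+O\big(\log(1/\eps)\big)\qquad\text{as }\eps\downarrow0 .
\end{equation}
\end{theorem}
\begin{remark}
The linear solution satisfies $\|\psi(t)\|\asymp t$ when $P_{\psi_2}\neq0$ \cite{CT}. In case \textup{(I)} the nonlinearity lowers this growth by a logarithm and erases the data from the leading term. In case \textup{(III)} even the estimate $\|\psi_{tt}\|+\|\Delta\psi\|\lesssim\eps\tau^{-1/2}$ fails.
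\end{remark}

\subsection{A normal form}
The next lemma requires no smallness and will also be used for $n=1$.

\begin{lemma}\label{NF}
Let $n\leqslant2$ and $s\geqslant2$. Define
\begin{align*}
Q&=2\nabla\psi\cdot\nabla\psi_t+(\gamma-1)\psi_t\Delta\psi+\mu w\psi_t,\\
E&=-2\delta\dv(\Delta\psi_t\nabla\psi)+\mu\delta\Delta\psi_t(\Delta\psi-w)-\mu\psi_t(F+\kappa\Delta w-\beta\Delta^2\psi_t).
\end{align*}
Then
\begin{equation}\label{nf}
w_t-\kappa\Delta w+\beta\Delta^2\psi_t=F=Q_t-2\dv(w\nabla\psi)-\mu w^2+E .
\end{equation}
Consequently $m=M-\int Q\dd x$ satisfies
\begin{equation}\label{mass}
m'=-\mu\|w\|^2+\int E\dd x .
\end{equation}
With $R=R(t)$ we have
\begin{align}
n=1:&\quad\|Q\|_1\lesssim R^2\tau^{1/4},\qquad\|E\|_1\lesssim R^2\tau^{-3/4}+R^3\ell\tau^{-1/4},\label{E1}\\
n=2:&\quad\|Q\|_1\lesssim R^2\ell^{1/2}\tau^{-1/2},\qquad\|E\|_1\lesssim(R^2+R^3)\ell^{1/2}\tau^{-3/2}.\label{E2}
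\end{align}
For $n=2$ we also have $\|Q\|_{4/3}+\|w\nabla\psi\|_{4/3}\lesssim\tau^{-3/4}N^2$.
\end{lemma}
\begin{proof}
The first equality in \eqref{nf} is \eqref{eq}. Let $z=\psi_{tt}-\Delta\psi=w+\delta\Delta\psi_t$ and $Q_0=Q-\mu w\psi_t$. Differentiating $Q_0$, we find
\begin{equation}\label{subst}
F-\partial_tQ_0=-2\nabla\psi\cdot\nabla z-(\gamma-1)z\Delta\psi=-2\dv(z\nabla\psi)+\mu z\Delta\psi .
\end{equation}
Since $\psi_{tt}=w+\Delta\psi+\delta\Delta\psi_t$,
\[
z\Delta\psi=w\psi_{tt}-w^2+\delta\Delta\psi_t(\Delta\psi-w),\qquad w\psi_{tt}=(w\psi_t)_t-\psi_tw_t .
\]
Substituting the equation for $w_t$ proves \eqref{nf}. Integration in $x$ gives \eqref{mass}.

The $L^2$ norms of $U$ and $w$ are $\lesssim\tau^{-n/4}N$. Those of $\nabla^2p$ are $\lesssim\tau^{-1/2-n/4}N$, and those of $\nabla\Delta\psi_t$, $\Delta w$, $\Delta^2\psi_t$ are $\lesssim\tau^{-1-n/4}N$. Hence, by Lemma \ref{LOW},
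\[
\|Q\|_1\lesssim R^2\ml D_n\tau^{-n/4},\qquad\|E\|_1\lesssim R^2\ml D_n\tau^{-1-n/4}\big(1+\tau^{1/2}\|p\|_\infty\big).
\]
The $L^\infty$ and $L^4$ bounds of Lemma \ref{LOW} finish the proof.
\end{proof}

\subsection{The mass controls the solution}
For the rest of this section we assume $n=2$ and \eqref{data}, and write $f=-\mu w^2+E$. We insert \eqref{nf} in Duhamel's formula and integrate the term $Q_t$ by parts. For $r\leqslant1$ this gives
\begin{equation}\label{duh}
V(t)=\ee^{tA}\big(V(0)-\hat Q(0)e_3\big)+\hat Q(t)e_3+\int_0^t\hat f(\sigma)\ee^{(t-\sigma)A}e_3\dd\sigma+I(t),
\end{equation}
where
\[
|I(t)|\lesssim\int_0^tr\ee^{-cr^2(t-\sigma)}\big(|\hat Q|+|\widehat{w\nabla\psi}|\big)\dd\sigma .
\]
Now $r\ee^{-cr^2u}\lesssim r^{1/2}u^{-1/4}$ and $\|r^{1/2}\|_{L^4(r\leqslant\rho)}\lesssim\rho$. The H\"older and Hausdorff--Young inequalities and Lemma \ref{NF} therefore yield
\begin{equation}\label{I}
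\|I(t)\|_B\lesssim\int_0^t(t-\sigma)^{-1/4}(1+\sigma)^{-3/4}N(\sigma)^2\dd\sigma\lesssim R(t)^2 .
\end{equation}
As long as $R\leqslant1$, we obtain $\|U(t)\|_B\lesssim\eps+R^2+\int_0^t\|w\|^2\dd\sigma$. By \eqref{mass} and \eqref{E2},
\[
\mu\int_0^t\|w\|^2\dd\sigma=P_{\psi_2}-M(t)+O(R^2).
\]
Combining these with \eqref{L2} and Lemma \ref{BIL}, we get $R(t)\lesssim\eps+R(t)^2+\sup_{[0,t]}M_-$, where $M_-=\max\{-M,0\}$.

Fix a small $\eta$, let $\eps_0\ll\eta$, and put $T_*=\sup\{T<T_{\max}:M>-\eta\text{ on }[0,T]\}$. By continuity,
\begin{equation}\label{ctrl}
R(t)\lesssim\eps+\sup_{[0,t]}M_-\lesssim\eta\qquad(t<T_*).
\end{equation}
So either $T_*=T_{\max}=\infty$, or $T_*<T_{\max}$ and $M(T_*)=-\eta$. From now on $t<T_*$. Gronwall's lemma applied to \eqref{basic} gives $R(t)\lesssim\eps\tau^{C\eta}\leqslant\eps\tau^{1/100}$. Hence
\begin{equation}\label{err}
|M-m|\leqslant\|Q\|_1\lesssim\eps^2\tau^{-1/3},\qquad\|E\|_1\lesssim\eps^2\tau^{-4/3}.
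\end{equation}

\subsection{Weighted estimates}
Let $\omega_t(x)=(1+|x|/\sqrt\tau)^{1/2}$ and $H=\kappa Q-\beta\Delta\psi_t$.

\begin{lemma}\label{WT}
We have $\|\omega_tw\|\lesssim R\tau^{-1/4}$, $\|\omega_tE\|_1\lesssim\eps^2\tau^{-7/6}$, and
\[
\|\omega_tQ\|+\|\omega_tH\|+\tau^{1/2}\|\omega_t\nabla H\|\lesssim R\tau^{-3/4}.
\]
\end{lemma}
\begin{proof}
The function $v=x_k\psi$ solves $\ml Lv=F(\psi,v)+f_1+f_2$. Here
\[
f_1=-2\partial_k(a_1\psi_{tt}+\psi_t-2a_2\Delta\psi_t-2\kappa\Delta\psi),
\]
and $f_2=x_kF(\psi,\psi)-F(\psi,v)$ is a sum of products $p\nabla p$. Since $s\geqslant4$, Lemma \ref{LOW} gives $\|f_j\|_B+\|f_j\|_{5/2,t}\lesssim R$.

We first check that $N_2[v]$ is locally bounded. Replace $x_k$ by $\Lambda\arctan(x_k/\Lambda)$, whose derivatives are bounded uniformly in $\Lambda\geqslant1$. Gronwall's lemma in $\ml H^2$ and the limit $\Lambda\to\infty$ show that $(v,v_t,v_{tt})$ is locally bounded in $\ml H^2$. Then $F(\psi,v)$ is locally bounded in $H^2\cap L^1$, and Lemma \ref{PW} gives the claim.

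Put $Y(t)=\sup_{\sigma\leqslant t}N_2[v](\sigma)/(1+\sigma)$. Lemmas \ref{LIN} and \ref{BIL} with $s=2$ give $Y\lesssim R+RY$. Thus $N_2[v]\lesssim\tau R$.

Let $h$ be an entry of $\nabla^jU$ with $j\leqslant2$, or of $\nabla^4\psi_t$ with $j=3$. Then $\|h\|\lesssim R\tau^{-(1+j)/2}$. Commuting $x_k$ with the derivatives, and using $\|p\|\lesssim R\ell^{1/2}$ when $j=0$, we get $\|xh\|\lesssim R\tau^{(1-j)/2}$. Hence
\[
\|\omega_th\|^2\leqslant\|h\|^2+\tau^{-1/2}\|xh\|\|h\|\lesssim\big(\tau^{1/4}R\tau^{-(1+j)/2}\big)^2 .
\]
So the weight costs a factor $\tau^{1/4}$. Every term of $w$, $Q$, $H$, $\nabla H$ and $E$ contains such a factor $h$, measured in $L^2$. In $Q$ and $\nabla Q$ the other factor obeys $\|p\|_\infty+\tau^{1/2}\|\nabla p\|_\infty\lesssim R\tau^{-1/2}$. The proof of \eqref{E2} gives $\|\omega_tE\|_1\lesssim R^2\ell^{1/2}\tau^{-5/4}\lesssim\eps^2\tau^{-7/6}$.
\end{proof}

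\subsection{The differential equation for the mass}
Set
\[
y(t)=\tau^{1/2}\|\omega_t(w-m\Gamma)\|,\qquad k(t,\sigma)=\tau^{1/2}(t-\sigma)^{-3/4}(1+\sigma)^{-3/4}.
\]
Note that $\tau^{1/2}\|\omega_tw\|\lesssim|m|+y$ and
\begin{equation}\label{ker}
\int_0^tk(t,\sigma)\Big(\frac\tau{1+\sigma}\Big)^{1/6}\dd\sigma\lesssim1 .
\end{equation}

\begin{prop}\label{ODE}
For $t<T_*$,
\begin{align}
y(t)&\lesssim\eps\tau^{-1/6}+\int_0^tk(t,\sigma)N(\sigma)(|m|+y)(\sigma)\dd\sigma,\label{y1}\\
y(t)&\lesssim\eps\tau^{-1/6}+R(t)|m(t)|,\label{y2}\\
m'&=-\big(c_*+O(R)\big)\frac{m^2}\tau+O\big(\eps\tau^{-7/6}|m|+\eps^2\tau^{-4/3}\big).\label{ode}
\end{align}
\end{prop}
\begin{proof}
For $t\leqslant1$, \eqref{y1} follows from Lemma \ref{WT}. Let $t\geqslant1$. By \eqref{nf} and \eqref{mass},
\[
(\partial_t-\kappa\Delta)(w-Q-m\Gamma)=\Delta H-2\dv(w\nabla\psi)+(f-P_f\Gamma).
\]
We use Duhamel's formula and Proposition \ref{HEAT}, and list the contributions to $y(t)$.

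The initial value is the sum of $-\Delta(\psi_0+\delta\psi_1)$ and of $\psi_2-Q(0)-m(0)\Gamma(0)$, which has mean zero. By \eqref{h1} and \eqref{h2} it contributes $O(\eps\tau^{-1/4})$.

The term $Q(t)$ contributes $O(R\tau^{-1/4})$ by Lemma \ref{WT}. So does $\Delta H$, for which we put two derivatives on the heat kernel when $\sigma\leqslant t/2$ and one when $\sigma\geqslant t/2$. Recall that $R\tau^{-1/4}\lesssim\eps\tau^{-1/6}$.

By Lemma \ref{LOW}, $\|\omega_\sigma w\nabla\psi\|_{4/3}\lesssim(1+\sigma)^{-3/4}N(|m|+y)$. So \eqref{h1} bounds the divergence term by the integral in \eqref{y1}.

Finally, $f-P_f\Gamma$ has mean zero. We use \eqref{h2} for $\sigma\leqslant t/2$ and \eqref{h1} with $q=1$ for $\sigma\geqslant t/2$. The contribution is $\lesssim\int_0^tk(t,\sigma)(1+\sigma)\|\omega_\sigma f\|_1\dd\sigma$, and
\[
(1+\sigma)\|\omega_\sigma f\|_1\lesssim N(|m|+y)+\eps^2(1+\sigma)^{-1/6}.
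\]
With \eqref{ker}, this proves \eqref{y1}.

Write $h^*(t)=\sup_{\sigma\leqslant t}((1+\sigma)/\tau)^{1/6}|h(\sigma)|$. From \eqref{y1} and \eqref{ker},
\[
y^*\lesssim\eps\tau^{-1/6}+R\,(m^*+y^*).
\]
By \eqref{mass}, \eqref{ctrl} and \eqref{err}, $|m'|\lesssim\eta(|m|+y)/\tau+\eps^2\tau^{-4/3}$. Integrating this from $\sigma$ to $t$, we get
\[
m^*\lesssim|m|+\eta(m^*+y^*)+\eps^2\tau^{-1/6}.
\]
Since $R\lesssim\eta$ is small, these two inequalities give $m^*\lesssim|m|+\eps\tau^{-1/6}$ and then \eqref{y2}. Lastly $\tau\|\Gamma\|^2=1/(8\pi\kappa)$, so
\[
\mu\tau\|w\|^2=c_*m^2+O(|m|y+y^2).
\]
Inserting this and \eqref{y2} in \eqref{mass} proves \eqref{ode}.
\end{proof}

\subsection{Proof of the trichotomy}
Let $d(t)=K\eps^2\tau^{-1/6}$ with a large fixed $K$. If $|m|\leqslant d$ on $[0,T_*)$, then \eqref{err} and \eqref{ctrl} give $T_*=\infty$ and case (II).

Otherwise $|m(t_0)|>d(t_0)$ for some $t_0<T_*$. Wherever $|m|\geqslant d$, \eqref{ode} gives
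\[
\frac{|m'|}{|m|}\leqslant\frac{C(\eta+\eps+1/K)}\tau\leqslant\frac1{12\tau}.
\]
Hence on $[t_0,T_*)$ the sign of $m$ is constant and $|m(t)|\geqslant|m(t_0)|((1+t_0)/\tau)^{1/12}>d(t)$. Dividing \eqref{ode} by $-m^2$, we obtain
\begin{equation}\label{inv}
\Big(\frac1m\Big)'=\frac{c_*+O(R)}\tau+O\Big(\Big(\frac\eps{|m(t_0)|}+\frac{\eps^2}{m(t_0)^2}\Big)\tau^{-13/12}\Big).
\end{equation}
The first $O(\cdot)$ is at most $c_*/2$ in modulus, and the second is integrable.

If $m(t_0)<0$, then $1/m$ stays negative, so \eqref{inv} forces $T_*<\infty$. By \eqref{y2} and \eqref{err}, $\tau^{1/2}\|w\|\gtrsim\eta$ at $t=T_*$. Moreover $T_*\geqslant T_1$ by \eqref{almost}, so $\tau^{1/2}\|\Delta\psi_t\|\lesssim\eta T_1^{-1/2}$ is negligible there. This is case (III).

If $m(t_0)>0$, then $m\geqslant-d$ on all of $[0,T_*)$, since otherwise $m$ would remain negative. So $T_*=\infty$ and $R\lesssim\eps$, and \eqref{inv} gives $m\asymp1/\ell$ for large $t$. We show in the next subsection that this is case (I). The three cases clearly exclude each other. Since $m(0)=P_{\psi_2}+O(\eps^2)$, we may take $t_0=0$ when $|P_{\psi_2}|>C_0\eps^2$, which gives the sign criteria.

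To prove \eqref{exit}, take $t_0=0$ and let constants depend on $P_{\phi_2}$. By \eqref{mass} and \eqref{err}, $m(t)\leqslant m(\sigma)+C\eps^2$ for $\sigma\leqslant t$. Thus $|m|\gtrsim\eps$, and $R\lesssim|m|$ by \eqref{ctrl}. Dividing \eqref{ode} by $m$ and integrating, we find
\[
\int_0^{T_*}\frac R\tau\dd t\lesssim\int_0^{T_*}\frac{|m|}\tau\dd t\lesssim1+\log\frac{|m(T_*)|}{|m(0)|}\lesssim\log\frac1\eps .
\]
Now integrate \eqref{inv}, using $1/m(0)=1/(\eps P_{\phi_2})+O(1)$ and $1/m(T_*)=O(1)$.

\subsection{Asymptotic profiles in case (I)}
In this subsection, constants in $\lesssim$ and $O(\cdot)$ may depend on the solution, while $C$ does not. So far we know that $|m|+y\lesssim1/\ell$. Hence $|m'|+\|\omega_tf\|_1\lesssim\tau^{-1}\ell^{-2}$, and
\[
|\hat f(t,\xi)-m'(t)|\lesssim r^{1/2}\||x|^{1/2}f\|_1\lesssim r^{1/2}\tau^{-3/4}\ell^{-2}.
\]
Also $V(0)-\hat Q(0)e_3=m(0)e_3+O(r^{1/2})$. Put
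\[
W(t)=m(0)\ee^{tA}e_3+\int_0^tm'(\sigma)\ee^{(t-\sigma)A}e_3\dd\sigma .
\]
From \eqref{duh}, \eqref{I}, \eqref{err} and $r^{1/2}\ee^{-cr^2u}\lesssim u^{-1/4}$ we deduce
\begin{equation}\label{VW}
\|V-W\|_B\leqslant O(\ell^{-2})+C\int_0^t(t-\sigma)^{-1/4}(1+\sigma)^{-3/4}N(\sigma)^2\dd\sigma .
\end{equation}
For $0\leqslant\sigma_0\leqslant t$, \eqref{low} gives
\begin{equation}\label{W}
|W(t)-m(\sigma_0)\ee^{tA}e_3|\lesssim r\ee^{-cr^2(t-\sigma_0)}\int_0^{\sigma_0}\ell(\sigma)^{-2}\dd\sigma+\int_{\sigma_0}^t|m'|\dd\sigma .
\end{equation}
The choice $\sigma_0=t^{1/4}$, for large $t$, shows that $|W|\lesssim1/\ell$. Now \eqref{VW}, \eqref{L2} and Lemma \ref{BIL} give
\[
\sup_{[0,t]}\ell N\leqslant O(1)+C\eta\sup_{[0,t]}\ell N .
\]
Thus $N\lesssim1/\ell$. Returning to \eqref{y1} and \eqref{VW}, we get $y+\|V-W\|_B\lesssim\ell^{-2}$. Then \eqref{mass} gives $(1/m)'=(c_*+O(1/\ell))/\tau$ for large $t$. With \eqref{err}, this proves the claims on $N$, $M$ and $w$.

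It remains to treat $\psi$. Since $A=rA_0+O(r^2)$, Duhamel's formula gives $\ee^{tA}=\ee^{rtA_0}+O(r^2t)$. The first entry of $\ee^{rtA_0}e_3$ is $1-\cos rt$. Let
\[
D=\hat\psi-m(t)\frac{1-\cos rt}{r^2},\qquad\Lambda=\ell^{1/2}.
\]
By \eqref{W} with $\sigma_0=t$, the $L^2$ norm of $D$ on a shell $\rho/2\leqslant r\leqslant\rho\leqslant1$ is
\[
\lesssim(\rho^{-1}+t)\ell^{-2}+\rho t .
\]
Summing over dyadic $\rho\in[1/(\Lambda t),\Lambda/t]$ gives $O(\Lambda t\ell^{-2})$. On $r\geqslant\Lambda/t$, both terms of $D$ have norm $O(t/(\Lambda\ell))$, because $\|U\|_B+\|U\|\lesssim1/\ell$. On $r\leqslant1/(\Lambda t)$ the same bound follows from \eqref{tiny}. So $\|D\|\lesssim t\ell^{-3/2}$, as claimed. Finally, $\int_0^\infty(1-\cos u)^2u^{-3}\dd u=\log2$ gives
\[
\big\|\ml F^{-1}\big(r^{-2}(1-\cos rt)\big)\big\|=t\sqrt{\log2/(2\pi)} .
\]
This completes the proof of Theorem \ref{T2}.\qed

\section{Norm inflation in dimensions one and two}
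No weight is needed for the next result.

\begin{theorem}\label{T3}
Let $n\in\{1,2\}$, $s\geqslant2$, and let $(\phi_0,\phi_1,\phi_2)\in\ml A_s$ satisfy $P_{\phi_2}<0$. There is $c>0$ such that for all small $\eps>0$ the solution with data $\eps(\phi_0,\phi_1,\phi_2)$ satisfies
\[
\sup_{t<T_{\max}}N(t)\geqslant\begin{cases}c\,\eps\,(\log(1/\eps))^{1/3}&\text{if }n=1,\\ \ee^{c/\eps}&\text{if }n=2.\end{cases}
\]
\end{theorem}

Since $N_s\gtrsim N_2$ for $s\geqslant2$, Theorems \ref{T1} and \ref{T3} give the following.

\begin{coro}
Let $s\geqslant2$ and $s>n/2-4$. All small data in $\ml A_s$ generate global solutions of \eqref{eq} which obey the linear estimate $\sup_tN(t)\lesssim\|(\psi_0,\psi_1,\psi_2)\|_{\ml A_s}$ if and only if $n\geqslant3$.
\end{coro}

\begin{proof}[Proof of Theorem \ref{T3}]
Normalize $\|(\phi_0,\phi_1,\phi_2)\|_{\ml A_s}=1$, and let constants depend on the $\phi_j$. We may assume that $\bar R=\sup_tR(t)$ is finite, so that $T_{\max}=\infty$. Put
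\[
\ml E(T)=2\sup_{[0,T]}\|Q\|_1+\int_0^T\|E\|_1\dd t .
\]
By \eqref{mass} and $|M|\lesssim\bar R$,
\begin{equation}\label{up}
\int_0^T\|w\|^2\dd t\lesssim\bar R+\ml E(T).
\end{equation}
We shall bound this integral from below by a test function which follows the averaged flow.

Fix $\zeta\in\ml C_0^\infty(\{|x|<2\})$ with $0\leqslant\zeta\leqslant1$ and $\zeta=1$ on $\{|x|\leqslant1\}$. For $L\geqslant1$, let $X(t)$ solve the ordinary differential equation in which $X'$ is the mean of $2\nabla\psi(t)$ over the ball $\Omega=\{|x-X|<2L\}$, with $X(0)=0$. Put $\chi=\zeta((x-X(t))/L)^2$. By \eqref{nf},
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int(w-Q)\chi={}&\int(\kappa w-\beta\Delta\psi_t)\Delta\chi+\int w\,(2\nabla\psi-X')\cdot\nabla\chi-\mu\int w^2\chi\\
&+X'\cdot\int Q\nabla\chi+\int E\chi .
\end{align*}
Since $|\widehat{\Delta\chi}|\lesssim L^{n-2}(1+Lr)^{-n-1}$, dyadic decomposition shows that the first integral is $O(\bar RL^{-2})$. Since $|\nabla\chi|^2\lesssim L^{-2}\chi$, the next two terms together are at most $CL^{-2}\int_\Omega|2\nabla\psi-X'|^2$. By the choice of $X'$,
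\[
\int_\Omega|2\nabla\psi-X'|^2\lesssim\sup_{|h|\leqslant4L}\|\nabla\psi(\cdot+h)-\nabla\psi\|^2\lesssim\int\min\{L^2,r^{-2}\}|\widehat U|^2\dd\xi\lesssim\bar R^2\Theta,
\]
where $\Theta=L$ for $n=1$ and $\Theta=\log(2+L/\sqrt\tau)$ for $n=2$. Next, $\eps^{-1}\int w(0)\chi(0)\to P_{\phi_2}$ as $L\to\infty$, uniformly in $\eps$. So for large $L$ and $t\leqslant T$,
\begin{equation}\label{test}
\int w\chi\leqslant-\frac34\eps|P_{\phi_2}|+\ml E(T)+C\int_0^T\Big(\frac{\bar R+\bar R^2\Theta}{L^2}+\frac{\|p\|_\infty\|Q\|_1}L\Big)\dd t .
\end{equation}
If the last two terms add up to at most $\eps|P_{\phi_2}|/4$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{down}
\int_{T/2}^T\|w\|^2\dd t\gtrsim\eps^2TL^{-n}.
\end{equation}

Let $n=1$ and $\Lambda=\bar R/\eps\geqslant1$. We may assume $\Lambda\leqslant\log(1/\eps)$. For $\eps^{-2}\leqslant T\leqslant\eps^{-5/2}$ take $L=K\Lambda^2\eps T$. By \eqref{E1} and Lemma \ref{LOW},
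\begin{gather*}
\ml E(T)\lesssim\bar R^2T^{1/4}+\bar R^3T^{3/4}\log T=o(\eps),\\
L^{-1}\int_0^T\|p\|_\infty\|Q\|_1\dd t\lesssim\eps^{-1}\bar R^3T^{1/4}\log T=o(\eps).
\end{gather*}
The remaining term in \eqref{test} is $\lesssim\eps/K$. So for a large fixed $K$, \eqref{down} holds, with right-hand side $\eps/(K\Lambda^2)$. Summing over dyadic $T$ and using \eqref{up}, we get $\eps\Lambda^{-2}\log(1/\eps)\lesssim\Lambda\eps$. This is the claim for $n=1$.

Let $n=2$, and suppose that $\bar R\leqslant T_1^{1/12}$, with $T_1$ from \eqref{almost}. Splitting time at $T_1$ and using \eqref{E2}, we get
\[
\ml E(\infty)\lesssim\eps^2+T_1^{1/4-1/3}=o(\eps).
\]
Take $L=K\sqrt T$. The integral in \eqref{test} is then
\[
\lesssim(\bar R+\bar R^2)K^{-2}\log(2+K)+\bar R^3T^{-1/3}.
\]
Choose $K$ large in terms of $\eps$ and $\bar R$. For all large $T$, \eqref{down} holds with right-hand side $\eps^2/K^2$. Hence $\int_0^\infty\|w\|^2\dd t=\infty$, contradicting \eqref{up}. So $\bar R>T_1^{1/12}$, which proves the claim for $n=2$.
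\end{proof}

\section{Concluding remarks}\label{S6}
Theorem \ref{T3} shows that for negative mass the solution either blows up or exceeds the linear estimates by a large factor. We have not been able to decide whether it blows up in finite time. Once $\psi_t$ and $\nabla\psi$ are of order one, the term $E$ in \eqref{nf} is no longer a perturbation, and it has no sign. Global existence for $n=1$ and positive mass also remains open. For $n=1$, our norm inflation concerns the full norm $N$, including its low frequency part $\|U\|_B$.

Finally, the right-hand side of Blackstock's original equation is the term $\partial_tQ_0$ in \eqref{subst}. The critical term $-\mu w^2$ thus comes from the substitution of $\Delta\psi$ for $\psi_{tt}$, which is accurate on acoustic waves but not on the thermal mode. Our results for $n\leqslant2$ concern the model \eqref{eq}, and make no claim about the original equation.

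\appendix
\section{Tools from harmonic analysis}
The first statement is the classical multiplication theorem in Sobolev spaces.

\begin{prop}\label{PROD}
If $0\leqslant k\leqslant\min\{k_1,k_2\}$ and $k_1+k_2-k>n/2$, then $\|h_1h_2\|_{H^k}\lesssim\|h_1\|_{H^{k_1}}\|h_2\|_{H^{k_2}}$.
\end{prop}

\begin{prop}\label{HEAT}
Let $n=2$, $0\leqslant\sigma<t$, $1\leqslant q\leqslant2$ and $j\in\{0,1,2\}$. Then
\begin{equation}\label{h1}
\|\omega_t\nabla^j\ee^{\kappa(t-\sigma)\Delta}h\|\lesssim(t-\sigma)^{\frac12-\frac1q-\frac j2}\|\omega_\sigma h\|_q .
\end{equation}
If $P_h=0$, $t\geqslant1$ and $\sigma\leqslant t/2$, then
\begin{equation}\label{h2}
\|\omega_t\ee^{\kappa(t-\sigma)\Delta}h\|\lesssim\tau^{-3/4}(1+\sigma)^{1/4}\|\omega_\sigma h\|_1 .
\end{equation}
\end{prop}
\begin{proof}
We have $\omega_t(x)\leqslant\omega_t(x-x')\omega_\sigma(x')$ and $t-\sigma\leqslant\tau$, so \eqref{h1} is Young's inequality. Let $G$ be the kernel of $\ee^{\kappa(t-\sigma)\Delta}$. If $P_h=0$, then $G*h=\int(G(\cdot-x')-G)h(x')\dd x'$. When $t-\sigma\asymp\tau$,
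\[
\|\omega_t(G(\cdot-x')-G)\|\lesssim\tau^{-1/2}(|x'|/\sqrt\tau)^{1/2}.
\]
This follows from the mean value theorem for $|x'|\leqslant\sqrt\tau$, and from the triangle inequality otherwise. Since $|x'|^{1/2}\leqslant(1+\sigma)^{1/4}\omega_\sigma(x')$, we obtain \eqref{h2}.
\end{proof}

\end{document}
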